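\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}^d}
\newcommand{\cone}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Baladi--Tsujii bounds]
{A short proof of the Baladi--Tsujii bounds for hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
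Baladi and Tsujii bounded the essential spectral radius of the transfer
operators of a $C^r$ hyperbolic diffeomorphism on anisotropic H\"older and
Sobolev spaces. We give a short proof of their theorem, for all real $r>1$ and
the full range of exponents. Using Fourier series in charts, we write the
$m$-th iterate of the operator as a matrix with entries of finite rank. Up to
an absolutely summable error this matrix has $O(m)$ diagonals, and each
diagonal is estimated by a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a $C^r$ diffeomorphism of a $C^\infty$ Riemannian manifold $X$ of
dimension $d$, where $r>1$ is a real number. The transfer operator with weight
$g:X\to\mathbb{C}$ and its iterates are
\[
\cL u=\cL_{T,g}u=g\cdot u\circ T,\qquad
\cL^m u=g^{(m)}\cdot u\circ T^m,\qquad g^{(m)}=\prod_{i=0}^{m-1}g\circ T^i .
\]
We consider an invariant set $\Omega=\bigcap_{m\in\Z}T^m(V)$, where $V$ is a
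compact neighborhood of $\Omega$, and suppose it to be hyperbolic. Thus the
tangent bundle over $\Omega$ has a continuous invariant splitting
$E^u\oplus E^s$, and there are $C>0$ and $0<\lambda<1$ such that
\[
\lambda_x(T^m):=\|DT^m_x|_{E^s}\|\le C\lambda^m,\qquad
\nu_x(T^m):=\|(DT^m_x|_{E^u})^{-1}\|^{-1}\ge C^{-1}\lambda^{-m}
\]
for $x\in\Omega$ and $m\ge1$. Given $q<0<p$ and $1\le t\le\infty$, define
\[
R^{p,q,t}(T,g,\Omega,m)=\sup_{x\in\Omega}\,
|g^{(m)}(x)|\,|\det DT^m_x|^{-1/t}\max\{\lambda_x(T^m)^p,\nu_x(T^m)^q\},
\]
with $1/\infty=0$. This sequence is submultiplicative in $m$, so its $m$-th
root has a limit, denoted by $R^{p,q,t}(T,g,\Omega)$. We write $C^s(V)$ for the
$C^s$ functions on $X$ with support in $V$, and $r_{\ess}$ for the essential
spectral radius. Our purpose is to give a simpler proof of the following
result.

\begin{theorem}[Baladi--Tsujii {\cite[Theorem 1.1]{BT}}]\label{main}
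Let $T$, $\Omega$, $V$ be as above and let $q<0<p$ satisfy $p-q<r-1$. There are
Banach spaces $C^{p,q}_*(T,V)$ and $W^{p,q,t}_*(T,V)$, $1<t<\infty$, which
consist of distributions supported on $V$, contain $C^s(V)$ for all $s>p$, and
have the following property. For every $g\in C^{r-1}(V)$, the operator
$\cL_{T,g}$ has a bounded extension to each of them, and
\begin{enumerate}
\item $r_{\ess}(\cL_{T,g}|_{C^{p,q}_*(T,V)})\le R^{p,q,\infty}(T,g,\Omega)$,
\item $r_{\ess}(\cL_{T,g}|_{W^{p,q,t}_*(T,V)})\le R^{p,q,t}(T,g,\Omega)$ for
$1<t<\infty$.
\end{enumerate}
\end{theorem}

\smallskip
{\bf Idea of the proof.}
As in \cite{BT}, we cut a function into pieces whose frequencies have size
$2^n$ and lie in one of two cones, and we give these pieces the weights
$2^{pn}$ and $2^{qn}$. This turns $\cL^m$ into a matrix of operators. Three
observations shorten its analysis.

First, $\cL^m$ moves frequencies by $O(m)$ dyadic levels, and a factor $m$ does
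not affect a spectral radius. So we may estimate each diagonal of the matrix
separately and add the results. On a given diagonal the expansion of
frequencies is prescribed, and a single cutoff restricts the weight to the
points where this expansion occurs. This produces the supremum of a product, as
in $R^{p,q,t}$, rather than a product of suprema. In \cite{BT} the same effect
requires partitions of unity that are refined as $m$ grows, two inequalities
comparing the norm of a function with the norms of its fragments, and a
pseudolocal estimate.

Second, we let the charts take values in a torus. The entries of the matrix
then have finite rank, so any summable family of entries is a compact operator.
We need no weak norm, compact embedding or Lasota--Yorke inequality.

Third, the inequality $p-q<r-1$ is strict. This leaves room to smooth the map
and the weight at a scale slightly larger than the wavelength. The resulting
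oscillatory integrals decay faster than any power of the frequency, and can be
summed by counting them. This replaces the pointwise kernel estimates of
\cite{BT}, and it treats integer and non-integer $r$ alike.

\smallskip
{\bf Organization of the paper.}
Section~\ref{S:blocks} introduces the dyadic blocks, and Section~\ref{S:sep}
contains the oscillatory estimate. Section~\ref{S:cones} constructs invariant
cones on all of $V$ and compares their expansion rates with the exponents on
$\Omega$. These two facts are taken as standard in \cite{BT}; we prove them
because $V$ need not be small. The spaces are defined, and Theorem~\ref{main}
is proved, in Section~\ref{S:proof}.

Three classical results are used without proof.
\begin{itemize}
\item Bernstein's inequality \cite[Chapter X]{Zy}: a trigonometric polynomial
$f$ of degree at most $\Lambda$ in each variable satisfies
$\|\partial^\mu f\|_{L^t}\le\Lambda^{|\mu|}\|f\|_{L^t}$ for $1\le t\le\infty$.
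\item The formula $r_{\ess}(L)=\lim_m\|L^m\|_{\ess}^{1/m}$ for a bounded
operator on a Banach space, where $\|\cdot\|_{\ess}$ is the distance to the
compact operators \cite{Nu}.
\item For $t\ne2,\infty$ only, the Hardy--Littlewood theorem \cite{St}: the
maximal operator $\mathcal{M}$ is bounded on $L^b$ for $b>1$.
\end{itemize}

\smallskip
{\bf Comments.}
Anisotropic spaces for hyperbolic maps of finite smoothness go back to Blank,
Keller and Liverani \cite{BKL}, whose geometric approach was developed by
Gou\"ezel and Liverani \cite{GL}. The work closest to ours is that of Baladi
and Tsujii. Our norms are periodic analogues of those in \cite{BT}, and the
division of the matrix into transitions that the dynamics allows and
transitions that it forbids is theirs. Their survey \cite{BTs} explains the
argument in simple settings. It already uses a splitting into a small and a
compact operator, but keeps the kernel estimates and compact embeddings. In
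\cite{BTd} they pass to an auxiliary matrix operator, as we do, and by a longer
argument obtain a sharper bound of thermodynamic type on a different space. We
do not recover that refinement. The book \cite{Ba} gives a full account of this
theory.

Our other tools also have precedents. Faure and Roy \cite{FR} used Fourier
series for analytic hyperbolic maps of the torus. Smoothing at a scale that
depends on the frequency is the ``symbol smoothing'' of \cite[\S1.3]{Ta}; see
\cite{GP} for paradifferential methods in hyperbolic dynamics. Quadratic
Lyapunov functions are due to Lewowicz \cite{Le}, and play here the part of the
escape function of Faure, Roy and Sj\"ostrand \cite{FRS}.

\section{Dyadic blocks on the torus}\label{S:blocks}

From now on $p$, $q$ are as in Theorem~\ref{main}, and $1<t\le\infty$ is fixed.
We set $c(+)=p$ and $c(-)=q$. Functions on $\torus=(\R/2\pi\Z)^d$ are
identified with periodic functions on $\R^d$, and $\|\cdot\|_t$ is the norm of
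$L^t(\torus)$.

Let $\omega$ be a Schwartz function with $\int y^\mu\omega(y)\,dy=0$ for
$0<|\mu|\le s$, and put $\omega_\delta=\delta^{-d}\omega(\cdot/\delta)$.
Taylor's formula gives
\begin{equation}\label{taylor}
\sup\Bigl|\omega_\delta*v-\Bigl(\int\omega\Bigr)v\Bigr|
\le C\delta^s\|v\|_{C^s}.
\end{equation}

Fix a real function $\psi\in C_0^\infty((1/2,2))$ with
$\sum_{n\in\Z}\psi(2^{-n}y)^2=1$ for $y>0$. For $1\le j\le J$, let
$\varphi_{j,+}$ and $\varphi_{j,-}$ be real $C^\infty$ functions on the unit
sphere of $\R^d$ with $\varphi_{j,+}^2+\varphi_{j,-}^2=1$. They will be chosen
in Section~\ref{S:proof}, where $j$ labels a chart. Put
\[
\psi_{j,\sigma}(\xi)=\psi(|\xi|)\,\varphi_{j,\sigma}(\xi/|\xi|),\qquad
\Sigma_{j,\sigma}=\supp\psi_{j,\sigma}\subset\{1/2\le|\xi|\le2\}.
\]
Let $\Gamma$ be the set of triples $\alpha=(j,n,\sigma)$ with $1\le j\le J$,
$n\ge0$ an integer, and $\sigma=\pm$. Define
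\[
\psi_\alpha(\xi)=
\begin{cases}
\psi_{j,\sigma}(2^{-n}\xi),& n\ge1,\\
2^{-1/2}\bigl(1-\sum_{i\ge1}\psi(2^{-i}|\xi|)^2\bigr)^{1/2},& n=0.
\end{cases}
\]
Then $\supp\psi_\alpha\subset\{|\xi|\le2^{n+1}\}$, and
$\sum_{n,\sigma}\psi_{(j,n,\sigma)}^2=1$ for each $j$.

Let $\Delta_\alpha$ be the operator that multiplies the Fourier coefficient at
$\xi\in\Z^d$ by $\psi_\alpha(\xi)$. It is symmetric and has \emph{finite rank}.
For $n\ge1$ it is the convolution with $\omega_{2^{-n}}$, where $\omega$ is the
inverse Fourier transform of $\psi_{j,\sigma}$. All moments of this $\omega$
vanish, including its integral. So Young's inequality and \eqref{taylor} give,
uniformly in $\alpha$,
\begin{equation}\label{blocks}
\|\Delta_\alpha v\|_t\le C\|v\|_t,\qquad
\|\Delta_\alpha v\|_\infty\le C_s2^{-sn}\|v\|_{C^s}\quad(s>0).
\end{equation}

For a family $f=(f_\alpha)_{\alpha\in\Gamma}$ in $L^t(\torus)$, put
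\[
\|f\|_{\cE}=\bigl\||f|\bigr\|_t,\qquad
|f|=\begin{cases}
\sup_\alpha|f_\alpha|,& t=\infty,\\
(\sum_\alpha|f_\alpha|^2)^{1/2},&1<t<\infty.
\end{cases}
\]
We call $f$ \emph{finite} if all but finitely many $f_\alpha$ vanish. Let $\cE$
be the closure of the finite families in the Banach space of families with
$\|f\|_{\cE}<\infty$. Note that
\begin{equation}\label{sandwich}
\sup_\alpha\|f_\alpha\|_t\le\|f\|_{\cE}\le\sum_\alpha\|f_\alpha\|_t .
\end{equation}
The next lemma is classical (cf.\ \cite{FS}). It is the only place where the
H\"older and Sobolev cases differ.

\begin{lemma}\label{lm:diag}
The operator $\bD f=(\Delta_\alpha f_\alpha)_{\alpha\in\Gamma}$ is bounded on
$\cE$.
\end{lemma}

\begin{proof}
For $t=\infty$ and $t=2$ this follows from \eqref{blocks}. Let $2<t<\infty$.
The kernels of the $\Delta_\alpha$ with $n\ge1$ are dominated by rescalings of
$C(1+|y|)^{-d-1}$, and those with $n=0$ are bounded on $\torus$. Convolution
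with their absolute values is therefore dominated by $C\mathcal{M}$. For
$w\ge0$ and $b=t/(t-2)$, the Cauchy--Schwarz and H\"older inequalities give
\[
\int|\bD f|^2\,w\le C\int|f|^2\,\mathcal{M}w\le C\|f\|_{\cE}^2\,\|w\|_b .
\]
Take the supremum over $\|w\|_b=1$. The case $1<t<2$ follows by duality.
\end{proof}

\section{An estimate for separated frequencies}\label{S:sep}

Let $U$ be an open subset of the cube $(0,2\pi)^d\subset\torus$, and let
$\Phi:U\to(0,2\pi)^d$ be a $C^r$ diffeomorphism onto its image. For a $C^{r-1}$
function $h$ with compact support in $U$, set $L_hv=h\cdot v\circ\Phi$,
extended by zero to $\torus$. A change of variables shows that
\begin{equation}\label{change}
\|L_hv\|_t\le\sup_U\bigl(|h|\,|\det D\Phi|^{-1/t}\bigr)\,\|v\|_t .
\end{equation}

\begin{lemma}\label{lm:sep}
Fix $\Phi$, $h$, $\epsilon>0$ and $0<s<r-1$. There is a constant $C$ with the
following property. Let $\alpha=(j,n,\sigma)$, $\beta=(k,\ell,\tau)$ and
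$\Lambda=2^{\max\{n,\ell\}+1}$. If
\begin{equation}\label{sep}
|D\Phi_x^{tr}\eta-\xi|\ge\epsilon\Lambda\quad
\text{for all }x\in\supp h,\ \xi\in\supp\psi_\alpha,\ \eta\in\supp\psi_\beta,
\end{equation}
then $\|\Delta_\alpha L_h\Delta_\beta\|_{L^t\to L^t}\le C\Lambda^{-s}$.
\end{lemma}

\begin{proof}
By \eqref{blocks} and \eqref{change} we may assume that $\Lambda$ is large. Put
$\delta=\Lambda^{-(1+s)/r}$ and $b=1-(1+s)/r>0$, so that
\[
\Lambda\delta=\Lambda^b,\qquad \delta^{r-1}\le\Lambda\delta^r=\Lambda^{-s}.
\]
Take a real $C^\infty$ function $\omega$, supported in the unit ball, with
integral $1$ and vanishing moments of orders $1,\dots,[r]$. Set
$h_\delta=\omega_\delta*h$ and $\Phi_\delta=\omega_\delta*\Phi$. Fix a compact
neighborhood $K\subset U$ of $\supp h$. For large $\Lambda$ it contains
$\supp h_\delta$, and on $K$ we have
\begin{gather}
|h-h_\delta|+|D\Phi-D\Phi_\delta|\le C\delta^{r-1},\qquad
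|\Phi-\Phi_\delta|\le C\delta^r,\label{approx}\\
|\partial^\mu h_\delta|+|\partial^\mu D\Phi_\delta|\le C_\mu\delta^{-|\mu|}
\quad\text{for all }\mu.\label{deriv}
\end{gather}
Here \eqref{approx} comes from \eqref{taylor}, and \eqref{deriv} from
differentiating $\omega_\delta$.

Let $\|v\|_t\le1$ and $f=\Delta_\beta v$. This is a trigonometric polynomial of
degree at most $\Lambda$ with $\|f\|_t\le C$. Expanding $f$ in its Taylor
series at $\Phi(x)$ and using Bernstein's inequality, we get
\[
\|f\circ\Phi_\delta-f\circ\Phi\|_{L^t(K)}
\le\sum_{\mu\ne0}\frac{(C\delta^r)^{|\mu|}}{\mu!}
\|(\partial^\mu f)\circ\Phi\|_{L^t(K)}
\le C\bigl(e^{C\Lambda\delta^r}-1\bigr)\le C\Lambda^{-s}.
\]
Together with the bound on $h-h_\delta$, this yields
$\|L_hf-h_\delta\cdot f\circ\Phi_\delta\|_t\le C\Lambda^{-s}$.

It remains to estimate
\begin{equation}\label{doublesum}
\Delta_\alpha(h_\delta\cdot f\circ\Phi_\delta)(y)
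=(2\pi)^{-d}\sum_{\xi,\eta\in\Z^d}
\psi_\alpha(\xi)\psi_\beta(\eta)\,\hat v(\eta)\,I(\xi,\eta)\,e^{i\xi\cdot y},
\end{equation}
where the Fourier coefficients $\hat v(\eta)$ are uniformly bounded and
\[
I(\xi,\eta)=\int e^{i(\eta\cdot\Phi_\delta(x)-\xi\cdot x)}h_\delta(x)\,dx .
\]
Consider one of the $O(\Lambda^{2d})$ nonzero terms. The gradient of its phase
is $G=D\Phi_\delta^{tr}\eta-\xi$. Since $\supp h_\delta$ lies within distance
$\delta$ of $\supp h$, it follows from \eqref{sep}, \eqref{approx} and the
uniform continuity of $D\Phi$ on $K$ that $|G|\ge\epsilon\Lambda/2$ on
$\supp h_\delta$ for large $\Lambda$. By \eqref{deriv}, on this set
\[
|\partial^\mu(G/|G|^2)|\le C_\mu\Lambda^{-1}\delta^{-|\mu|}.
\]
An integration by parts replaces an amplitude $A$ by
$i\operatorname{div}(A\,G/|G|^2)$, and so gains a factor $(\Lambda\delta)^{-1}$
in bounds of the form \eqref{deriv}. After $N$ steps we have
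$|I(\xi,\eta)|\le C_N\Lambda^{-bN}$. If $bN\ge2d+s$, the sum \eqref{doublesum}
is therefore uniformly $O(\Lambda^{-s})$.
\end{proof}

\section{Cone fields on the isolating neighborhood}\label{S:cones}

Let $F$ be the lift of $T$ to the cotangent bundle, so that
$(F^m\xi)(DT^m_xv)=\xi(v)$ for $\xi\in T^*_xX$, $v\in T_xX$ and $m\in\Z$. If
$x\in\Omega$, write $\xi^s$ and $\xi^u$ for the restrictions of $\xi$ to
$E^s(x)$ and $E^u(x)$. The angle between these subspaces is bounded below. So
for $m\ge1$ we have
\begin{equation}\label{restr}
|\xi|\le C(|\xi^s|+|\xi^u|),\quad
|\xi^s|\le\lambda_x(T^m)|F^m\xi|,\quad
|(F^m\xi)^u|\le\nu_x(T^m)^{-1}|\xi|,
\end{equation}
and in particular
\begin{equation}\label{restr2}
|\xi^s|\le C\lambda^m|F^m\xi|,\qquad|\xi^u|\le C\lambda^m|F^{-m}\xi| .
\end{equation}

\begin{lemma}\label{lm:Q}
There are $\gamma>0$ and a continuous function $Q:T^*X\to\R$, quadratic on each
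fiber, such that every nonzero covector $\xi$ over $V$ satisfies
\[
Q(F\xi)-Q(\xi)>\gamma\,(|\xi|^2+|F\xi|^2).
\]
\end{lemma}

\begin{proof}
By \eqref{restr} and \eqref{restr2} we can fix $N$ such that
\[
G_0(\xi)=|F^N\xi|^2+|F^{-N}\xi|^2-2|\xi|^2
\]
is positive for all nonzero $\xi$ over $\Omega$. Put
$H(\xi)=\min\{1,\operatorname{dist}(x,V)\}\,|\xi|^2$ for $\xi\in T_x^*X$, and
\[
G_M=G_0+M\sum_{|i|\le M}(H\circ F^i-H).
\]
Over $V$ we have $H=0$, so $G_M$ is nondecreasing in $M$ there. It tends to
infinity at each nonzero covector over $V\setminus\Omega$, because the orbit of
the base point leaves $V$. The increasing open sets $\{G_M>0\}$ thus cover the
compact set of unit covectors over $V$, and one of them contains it. Fix this
$M$.

The function $G_M$ is a sum of terms $A\circ F^i-A$, with $A$ continuous and
quadratic on the fibers. By telescoping, each such term has the form
$A'\circ F-A'$ with $A'$ of the same kind. Hence $G_M=Q\circ F-Q$, and $\gamma$
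exists by compactness.
\end{proof}

Define the closed cone fields
\[
\cone_+=\{\xi:Q(\xi)\ge-\gamma|\xi|^2\},\qquad
\cone_-=\{\xi:Q(\xi)\le\gamma|\xi|^2\}.
\]
Their interiors in $T^*X$ cover all nonzero covectors. By Lemma~\ref{lm:Q},
\begin{equation}\label{invariance}
\text{no nonzero $\xi$ over $V$ has both $\xi\in\cone_+$ and $F\xi\in\cone_-$.}
\end{equation}

\begin{lemma}\label{lm:rate}
Let $g$ be continuous and $\rho>R^{p,q,t}(T,g,\Omega)$. Suppose that $m\ge1$,
that $x,Tx,\dots,T^{m-1}x\in V$, and that $\xi\in T_x^*X\setminus\{0\}$
satisfies $\xi\in\cone_\sigma$ and $F^m\xi\in\cone_\tau$. Then
$(\sigma,\tau)\ne(+,-)$. If $\sigma=\tau$, then
\[
w_m(\xi):=|g^{(m)}(x)|\,|\det DT^m_x|^{-1/t}
\Bigl(\frac{|\xi|}{|F^m\xi|}\Bigr)^{c(\sigma)}\le C\rho^m,
\]
where $C$ does not depend on $m$, $x$ or $\xi$.
\end{lemma}

\begin{proof}
Consider the sequence $\xi,F\xi,\dots,F^m\xi$. By \eqref{invariance}, all terms
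after a term in $\cone_+$ lie in $\cone_+\setminus\cone_-$, and all terms
before a term in $\cone_-$ lie in $\cone_-\setminus\cone_+$. This excludes
$(\sigma,\tau)=(+,-)$, and shows that the whole sequence lies in $\cone_\sigma$
if $\sigma=\tau$.

Regard $w_m$ as a continuous multiplicative cocycle over the action of $F$ on
directions of covectors. Let $Z$ be the compact set of directions in
$\cone_\sigma$ over $V$. We first estimate $w_m$ on the invariant set
$Z_\infty=\bigcap_{i\in\Z}F^i(Z)$, which lies over $\Omega$. Let
$\zeta\in T^*_yX$ have its direction in $Z_\infty$.

If $\sigma=+$, the orbit of $\zeta$ avoids $\cone_-$, so that
$\gamma|F^{-i}\zeta|^2<Q(F^{-i}\zeta)\le Q(\zeta)$ for $i\ge0$. Then
$\zeta^u=0$ by \eqref{restr2}, and $|\zeta|\le C\lambda_y(T^m)|F^m\zeta|$ by
\eqref{restr}.

If $\sigma=-$, the orbit avoids $\cone_+$, so that
$\gamma|F^i\zeta|^2<-Q(F^i\zeta)\le-Q(\zeta)$ for $i\ge0$. Then
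$(F^m\zeta)^s=0$ by \eqref{restr2}, and
$|F^m\zeta|\le C\nu_y(T^m)^{-1}|\zeta|$ by \eqref{restr}.

In both cases $w_m\le C\,R^{p,q,t}(T,g,\Omega,m)$ on $Z_\infty$ for all $m$.
Fix $N$ such that $w_N<\rho^N$ on $Z_\infty$. By compactness this inequality
persists on $\bigcap_{|i|\le M}F^i(Z)$ for some $M$. For $\xi$ as in the
statement we thus have $w_N(F^i\xi)<\rho^N$ whenever $M\le i<m-M$. Now
$w_m(\xi)$ is a product of such factors and of at most $2M+N$ values of $w_1$
on $Z$, and $w_1$ is bounded on $Z$.
\end{proof}

\section{Transfer operators as matrices}\label{S:proof}

We first define the spaces. Each point of $V$ has a $C^\infty$ chart
$\kappa:U\to(0,2\pi)^d$ and a pair $\varphi_\pm$ as in Section~\ref{S:blocks}
such that
\begin{equation}\label{adapted}
D\kappa_y^{tr}(\supp\varphi_\pm)\subset\cone_\pm\quad\text{for all }y\in U.
\end{equation}
Indeed, choose $\varphi_\pm$ subordinate to the interiors of $\cone_\pm$ at the
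given point, and then shrink $U$. Cover $V$ by finitely many such charts
$(U_j,\kappa_j,\varphi_{j,\pm})$, $1\le j\le J$, and take real functions
$\theta_j\in C_0^\infty(U_j)$ with $\sum_j\theta_j^2=1$ on $V$. None of these
choices involves $g$. With $\alpha=(j,n,\sigma)$, set
\[
(\cA u)_\alpha=2^{c(\sigma)n}\Delta_\alpha\bigl((\theta_ju)\circ\kappa_j^{-1}\bigr),
\qquad
\cS f=\sum_{\alpha\in\Gamma}2^{-c(\sigma)n}\,\theta_j\cdot
(\Delta_\alpha f_\alpha)\circ\kappa_j .
\]
Each component of $\cA$ is continuous from distributions on $X$ to
$L^t(\torus)$. For $f\in\cE$, the series $\cS f$ converges in the sense of
distributions: moving $\Delta_\alpha$ onto a test function $\phi$ and using
\eqref{blocks} and \eqref{sandwich}, we find
\begin{equation}\label{dual}
|\langle\cS f,\phi\rangle|\le C_s\|f\|_{\cE}\|\phi\|_{C^s}\quad\text{for }s>|q|.
\end{equation}

Let $C^{>p}(V)=\bigcup_{s>p}C^s(V)$. For $u\in C^{>p}(V)$, \eqref{blocks} gives
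$\sum_\alpha\|(\cA u)_\alpha\|_\infty<\infty$, so that $\cA u\in\cE$. It also
shows that the series $\cS\cA u$ converges uniformly. Since
$\sum_{n,\sigma}\psi_{(j,n,\sigma)}^2=1$, its sum is
\[
\cS\cA u=\sum_j\theta_j^2u=u .
\]
Let $\cB$ be the completion of $C^{>p}(V)$ for the norm
$\|u\|_{\cB}=\|\cA u\|_{\cE}$. We define
\[
C^{p,q}_*(T,V)=\cB\quad\text{if }t=\infty,\qquad
W^{p,q,t}_*(T,V)=\cB\quad\text{if }1<t<\infty .
\]
If $(u_i)$ is a Cauchy sequence in $C^{>p}(V)$ and $f=\lim\cA u_i$, then
$u_i=\cS\cA u_i$ converges to the distribution $u=\cS f$. This distribution is
supported on $V$, and it determines $f$, because $\cA u=f$ component by
component. Hence $\cB$ is a Banach space of distributions supported on $V$. It
contains $C^s(V)$ for all $s>p$, and $\cA:\cB\to\cE$ is isometric.

Now let $g\in C^{r-1}(V)$ and $\rho>R^{p,q,t}(T,g,\Omega)$. Since $p<r-1$, the
operator $\cL$ preserves $C^{>p}(V)$ and maps $C^\infty(X)$ into it. So for
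$m\ge1$ the operator
\[
\bM_m=\cA\,\cL^m\cS
\]
maps finite families into $\cE$.

\begin{proposition}\label{prop:matrix}
Each $\bM_m$ extends to a bounded operator on $\cE$, and
$\|\bM_m\|_{\ess}\le Cm\rho^m$ with $C$ independent of $m$.
\end{proposition}

\begin{proof}
Fix $m$. The entry of $\bM_m$ in row $\alpha=(j,n,\sigma)$ and column
$\beta=(k,\ell,\tau)$ is
\begin{equation}\label{entry}
2^{c(\sigma)n-c(\tau)\ell}\,\Delta_\alpha L_h\Delta_\beta ,
\end{equation}
where $L_h$ is the operator of Section~\ref{S:sep} given by
$U=\kappa_j(U_j\cap T^{-m}U_k)$ and
\[
\Phi=\kappa_k\circ T^m\circ\kappa_j^{-1},\qquad
h=\bigl(\theta_j\cdot g^{(m)}\cdot\theta_k\circ T^m\bigr)\circ\kappa_j^{-1}.
\]
If $\kappa_j(y)\in\supp h$, then $y,\dots,T^{m-1}y\in V$. Moreover
$y\in\supp\theta_j$ and $T^my\in\supp\theta_k$, so the charts distort lengths
and volumes at these two points by factors bounded independently of $m$.

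Call a matrix with entries of finite rank \emph{negligible} if the norms of its
entries on $L^t$ have a finite sum, which may depend on $m$ in any way. By
\eqref{sandwich}, such a matrix defines a compact operator on $\cE$. Fix $s$
with $p-q<s<r-1$. The numerical factor in \eqref{entry} is at most
$2^{(p-q)\max\{n,\ell\}}$, and
\[
\sum_{n,\ell\ge0}2^{(p-q-s)\max\{n,\ell\}}<\infty .
\]
So by Lemma~\ref{lm:sep}, \emph{entries of the form \eqref{entry} that satisfy
\eqref{sep} with the same $\Phi$, $h$ and $\epsilon$ form a negligible matrix}.

We treat each of the $4J^2$ choices of $(j,k,\sigma,\tau)$ in turn. If
$(\sigma,\tau)=(-,+)$, the entries have norms $O(2^{qn-p\ell})$, and they form
a negligible matrix since $q<0<p$. Assume from now on that
$(\sigma,\tau)\ne(-,+)$.

\smallskip
\emph{Entries far from the main diagonal.}
There is an integer $N_0\ge3$, independent of $m$, such that $D\Phi_x$ and its
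inverse have norm at most $2^{N_0m-3}$ for $x\in\supp h$. Let
$\xi\in\supp\psi_\alpha$ and $\eta\in\supp\psi_\beta$. Then
\begin{align*}
|\xi|&\ge2^{n-1},&|D\Phi_x^{tr}\eta|&\le2^{n-2}
&&\text{if }n>\ell+N_0m,\\
|\xi|&\le2^{\ell-N_0m},&|D\Phi_x^{tr}\eta|&\ge2^{\ell-N_0m+2}
&&\text{if }\ell>n+N_0m.
\end{align*}
In both cases \eqref{sep} holds with $\epsilon=2^{-N_0m}$. We may thus discard
the entries with $|n-\ell|>N_0m$, and also the finitely many remaining entries
with $n=0$ or $\ell=0$.

\smallskip
\emph{A single diagonal.}
Fix an integer $a$ with $|a|\le N_0m$, and consider the entries with
$n-\ell=a$ and $n,\ell\ge1$. For these,
$\supp\psi_\alpha=2^{\ell+a}\Sigma_{j,\sigma}$ and
$\supp\psi_\beta=2^\ell\Sigma_{k,\tau}$. The points at which $D\Phi^{tr}$ links
the two supports form a compact set that does not depend on $\ell$:
\[
Y=\{x\in\supp h:\ D\Phi_x^{tr}(\Sigma_{k,\tau})\cap2^a\Sigma_{j,\sigma}
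\ne\emptyset\}.
\]
Let $x\in Y$, and take $\eta\in\Sigma_{k,\tau}$ with
$\xi=D\Phi^{tr}_x\eta\in2^a\Sigma_{j,\sigma}$. By \eqref{adapted}, the covector
$\zeta=D\kappa_j^{tr}\xi$ at $\kappa_j^{-1}(x)$ lies in $\cone_\sigma$, and
$F^m\zeta=D\kappa_k^{tr}\eta$ lies in $\cone_\tau$. The ratio
$|\zeta|/|F^m\zeta|$ is comparable to $2^a$, uniformly in $m$ and $a$. By
Lemma~\ref{lm:rate}, $Y$ is empty if $(\sigma,\tau)=(+,-)$, while for
$\sigma=\tau$ we have
\begin{equation}\label{onY}
2^{c(\sigma)a}\,|h|\,|\det D\Phi|^{-1/t}<C_0\rho^m
\end{equation}
on $Y$, with $C_0$ independent of $m$ and $a$.

Choose $\chi\in C_0^\infty(U)$ with values in $[0,1]$, equal to $1$ near $Y$,
and supported in the open set where \eqref{onY} holds. (Take $\chi=0$ if $Y$ is
empty.) Split each entry of the diagonal according to
\[
L_h=L_{(1-\chi)h}+L_{\chi h}.
\]
For $x$ in the compact set $\supp((1-\chi)h)$, the compact sets
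$D\Phi_x^{tr}(\Sigma_{k,\tau})$ and $2^a\Sigma_{j,\sigma}$ are disjoint, so
their distance has a positive lower bound. Multiplying by $2^\ell$, we see that
$(1-\chi)h$ satisfies \eqref{sep} with one $\epsilon$ along the whole diagonal.
The first terms therefore form a negligible matrix.

The second terms vanish unless $\sigma=\tau$. In that case they form the
operator $\bD\,\mathbf{L}\,\bD$, where
\[
(\mathbf{L}f)_{(j,\ell+a,\sigma)}=2^{c(\sigma)a}L_{\chi h}f_{(k,\ell,\sigma)}
\qquad(\ell\ge1,\ \ell+a\ge1)
\]
and the other components of $\mathbf{L}f$ are zero. Pointwise,
$|\mathbf{L}f|\le2^{c(\sigma)a}|\chi h|\cdot|f|\circ\Phi$. Hence
$\|\mathbf{L}\|\le C_0\rho^m$ on $\cE$, by \eqref{change} and \eqref{onY}.

\smallskip
We conclude that $\bM_m$ is the sum of a compact operator and of at most
$2J^2(2N_0m+1)$ operators of norm at most $C_0\|\bD\|^2\rho^m$. In view of
Lemma~\ref{lm:diag}, this proves the proposition.
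\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For finite $f$ we have $\|\cL\cS f\|_{\cB}=\|\bM_1f\|_{\cE}$. So $\cL\cS$
extends to a bounded operator $P:\cE\to\cB$ with $\cA P=\bM_1$.

Let $u\in C^{>p}(V)$, and let $f_N$ be the finite family obtained from $\cA u$
by keeping the components with $n\le N$. Then $f_N\to\cA u$ in $\cE$, and
$\cL^m\cS f_N\to\cL^mu$ uniformly. Passing to the limit in each component of
$\bM_mf_N=\cA\cL^m\cS f_N$, we obtain
\[
\bM_m\cA u=\cA\cL^mu\qquad(m\ge1).
\]
For $m=1$ this gives $P\cA u=\cL u$, since $\cA$ is injective on $\cB$. Thus
$P\cA$ is a bounded extension of $\cL$ to $\cB$. By density,
$\cL^{m+1}=P\cA\cL^m=P\,\bM_m\,\cA$ on $\cB$, and
Proposition~\ref{prop:matrix} yields
\[
r_{\ess}(\cL|_{\cB})=\lim_{m\to\infty}\|\cL^{m+1}\|_{\ess}^{1/(m+1)}
\le\lim_{m\to\infty}(Cm\rho^m)^{1/(m+1)}=\rho .
\]
Since $\cB$ does not depend on $\rho$, we may let $\rho$ decrease to
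$R^{p,q,t}(T,g,\Omega)$.
\end{proof}

\begin{remark}
By \eqref{dual}, the elements of $\cB$ act continuously on $C^s$ test functions
for all $s>|q|$, and in particular for $s=r-1$. The transpose of $\cL$
preserves $C^{r-1}$ test functions. So the extension above is the usual action
of $\cL$ on distributions.
\end{remark}

\begin{remark}
If one takes for $|f|$ the $\ell^t$ norm of $(f_\alpha)$ instead of its
$\ell^2$ norm, Lemma~\ref{lm:diag} reduces to \eqref{blocks}. The same proof
then gives the bound $R^{p,q,t}(T,g,\Omega)$ on spaces of Besov type for all
$1\le t\le\infty$, without the maximal theorem.
\end{remark}

\begin{remark}
As in \cite{BT}, the norms depend on the charts, cones and cutoff functions.
Theorem~\ref{main} asserts the existence of suitable spaces, and we neither use
nor claim an equivalence between our norms and those given by a particular
choice of these data in \cite{BT}.
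\end{remark}

\end{document}
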